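\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[framemethod=tikz]{mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newmdenv[hidealllines=true,backgroundcolor=gray!15]{procedure}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Gain}{\mathbf{Gain}}

\title{A Tight Approximation for Colorful $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{colorful $k$-center}, the points of a metric space come in $\omega$ colors, and $k$ balls of a common radius must cover a prescribed number of points of each color. The radius is to be minimized. For constant $\omega$, the best known approximation guarantee has been $3$. It is due to Jia, Sheth, and Svensson, who asked whether $2$ is achievable.

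We answer this question with a deterministic polynomial-time $2$-approximation algorithm for every constant number of colors. No smaller factor is possible unless $\mathrm{P}=\mathrm{NP}$. We obtain the same optimal guarantee for the lottery version of the problem, where the previous bound was $4$.
\end{abstract}

\section{Introduction}

The input to the \emph{colorful $k$-center} problem is a metric space on a set $P$ of $n$ points, color classes $\C_1,\dots,\C_\omega\subseteq P$, coverage requirements $p_1,\dots,p_\omega$, and an integer $k$. We seek the smallest $\rho$ for which $k$ balls of radius $\rho$, centered at points of $P$, cover at least $p_i$ points of $\C_i$ for every $i$. The classes may overlap. Bandyapadhyay, Inamdar, Pai, and Varadarajan~\cite{BIPV} introduced the problem as a model of clustering with outliers in which no group can be ignored.

With one color the approximability is understood. The classical $k$-center problem has a $2$-approximation~\cite{Gonzalez,HS}, and any smaller factor is NP-hard to achieve~\cite{HN}. For $k$-center with outliers, the $3$-approximation of~\cite{CKMN} was improved to $2$ by rounding the natural linear program~\cite{CGK,HPST}.

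With two colors the problem contains a form of subset-sum, and this linear program has an unbounded integrality gap. It can still be rounded to a solution of twice the optimal radius, but only by using up to $k+\omega-1$ centers~\cite{BIPV}. For $k$ centers, Anegg, Angelidakis, Kurpisz, and Zenklusen~\cite{AAKZ} gave a $4$-approximation in time $n^{O(\omega)}$, and Jia, Sheth, and Svensson~\cite{JSS} gave a $3$-approximation in time $n^{O(\omega^2)}$. The latter algorithm achieves the factor $2$ on \emph{well-separated} instances, in which no ball of three times the optimal radius covers two optimal balls. Its authors left open whether the right factor in general is $2$ or $3$. To our knowledge the bound of $3$ has not been improved since, even for two colors.

Our main result settles the question.

\begin{theorem}\label{thm:main}
There is a deterministic $2$-approximation algorithm for colorful $k$-center that runs in time $n^{O(\omega^7)}$. In particular, it runs in polynomial time for every constant number of colors.
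\end{theorem}

The method also applies to the \emph{lottery} version~\cite{HPST,AAKZ}. Here each point $v$ comes with a number $\phi_v\in[0,1]$. We seek the smallest $\rho$ for which some distribution over feasible solutions of radius $\rho$ covers every point $v$ with probability at least $\phi_v$. The best previous guarantee that violates no constraint is $4$~\cite{AAKZ}.

\begin{theorem}\label{thm:lottery}
For every constant number of colors, there is a deterministic polynomial-time $2$-approximation algorithm for the lottery version of colorful $k$-center.
\end{theorem}

The idea of the algorithm is as follows. Suppose that we repeatedly pick a point and cut out a cluster of twice the optimal radius around it, and then use dynamic programming to decide which clusters to open. This loses nothing unless we pick a \emph{border point}: a point that the optimum does not cover, but that shares a ball with a point that it does cover. Border points can also help us. If we pick a covered neighbor of a border point, we cover a point that the optimum missed, and so we build up a \emph{surplus} over the requirements. We show that a constant number of rounds makes the surplus of each color much larger than either the weight of the border or the weight of any remaining ball. At that stage we can cut out all large balls while avoiding the border. The surplus then pays for discarding a few small balls, which makes room for the extra centers of~\cite{BIPV}.

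The exponent of our running time is larger than in~\cite{AAKZ,JSS}, and we have not tried to optimize it. It must grow with $\omega$ unless $\mathrm{FPT}=\mathrm{W}[1]$ (Section~\ref{sec:colors}). We leave open whether the factor $2$ can be achieved in time $n^{O(\omega)}$.

\textbf{Related work.} Our starting point is~\cite{JSS}. From it we take the notion of a flower, the idea of paying for a rounding loss with points gained by enlarging optimal balls, and the combination of dynamic programming with the rounding of~\cite{BIPV}. We use the ellipsoid method in the round-or-cut style of~\cite{CFLP,CN,AAKZ}, and we sample independent sets as Luby does~\cite{Luby}. The reduction from lotteries to a weighted problem is due to~\cite{AAKZ}. What is new is the treatment of the border, which removes the need for any separation between optimal balls. Other work on the colorful setting has addressed knapsack and matroid constraints~\cite{AVZ} and priorities~\cite{CS}. When centers must be chosen from a separate set of facilities, the factor $3$ of~\cite{JSS} carries over and is already optimal, as noted in~\cite{AVZ}.

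\textbf{Organization.} Section~\ref{sec:alg} restates the problem for set systems, collects the tools, and gives the three phases of the algorithm. Section~\ref{sec:lottery} treats lotteries, and Section~\ref{sec:colors} discusses the dependence on $\omega$. Two standard subroutines are proved in the appendices.

\section{A 2-Approximation Algorithm}\label{sec:alg}

Once the radius is fixed, we use the metric only through its family of balls. We therefore work with arbitrary set systems.

\textbf{Notation:} An \emph{instance} $I=(P,\B,k,p)$ consists of a set $P$ of points, an indexed family $\B$ of subsets of $P$ whose union is $P$, a budget $k\ge0$, and a requirement vector $p\in\mathbb{Z}^\omega$. We call the members of $\B$ \emph{balls}; they may be empty or repeated. Every point $v$ has a weight vector $w(v)\in\mathbb{Z}_{\ge0}^\omega$, whose coordinates we call \emph{colors}. We write $w(X)=\sum_{v\in X}w(v)$, and inequalities between vectors are coordinatewise. To \emph{guess} an object means to try all possibilities for it.

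\begin{definition}
The \textbf{flower} $\F(s)$ of a point $s$ is the union of the balls containing $s$, and $\F(S)=\bigcup_{s\in S}\F(s)$. A \textbf{solution} is a family of at most $k$ balls whose union has weight at least $p$. A \textbf{flower solution} is a set $S$ of at most $k$ points with $w(\F(S))\ge p$. A set of points is \textbf{independent} if no ball contains two of them.
\end{definition}

Note that $v\in\F(s)$ if and only if $s\in\F(v)$. The main result of this section is the following.

\begin{theorem}\label{thm:flower}
Let $N\ge2$, and let $I$ be an instance with $p\ge0$ and $|P|,|\B|,k\le N$ in which every point has $w_1(v)\le2^N$ and $w_2(v),\dots,w_\omega(v)\le N$. If $I$ has a solution, then a flower solution can be found deterministically in time $N^{O(\omega^7)}$.
\end{theorem}

Theorem~\ref{thm:main} follows at once. Guess the optimal radius $\rho$ among the pairwise distances, let $\B$ consist of the $n$ balls of radius $\rho$, and let $w_i$ be the indicator of $\C_i$. By the triangle inequality, $\F(s)$ lies within distance $2\rho$ of $s$, so a flower solution is a $2$-approximation. The large weights $w_1$ are needed only in Section~\ref{sec:lottery}.

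\subsection{The Pseudo-Approximation Algorithm}

Let $\mathrm{LP1}(I,\kappa)$ be the following relaxation, in which $x_B$ is the extent to which the ball $B$ is chosen and $u_v$ is the extent to which the point $v$ is left \emph{uncovered}:
\[
u_v+\sum_{B\ni v}x_B\ge1\quad(v\in P),\qquad
\sum_{B\in\B}x_B\le\kappa,\qquad
\sum_{v\in P}(1-u_v)\,w(v)\ge p,\qquad
x_B,u_v\in[0,1].
\]
We use the rounding of~\cite{BIPV} in the following form, proved in Appendix~\ref{app:cluster}.

\begin{lemma}\label{lem:pseudo}
If $\mathrm{LP1}(I,k-\omega)$ is feasible, then a flower solution of $I$ can be found in polynomial time.
\end{lemma}

\subsection{Safe Sets}

Fix a solution $\OPT$ of $I$, unknown to the algorithm. Let $A$ be the union of its balls, and define
\[
U=P\setminus A,\qquad Z=\F(A)\setminus A,\qquad g=w(A)-p\ge0.
\]
We call $Z$ the \emph{border} and $g$ the \emph{surplus}. For each color $i$ we also define
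\[
\Delta_i=\max_{\emptyset\ne X\subseteq P}\ \min_{s\in X}\ w_i(\F(s)\cap X),\qquad
\theta_i=\max_{s\in P}\ w_i(\F(s)\cap U),\qquad
D_i=\max\{\Delta_i,\theta_i\},
\]
all of which are $0$ if $P=\emptyset$. Taking $X=B$ shows that $w_i(B)\le\Delta_i$ for every ball $B$.

The number $\Delta_i$ is a weighted degeneracy. It does not depend on $\OPT$, and it is computed by the usual greedy method~\cite{MB}. Start with $X=P$ and repeatedly delete a point $s$ that minimizes $w_i(\F(s)\cap X)$. The largest of these minima is $\Delta_i$: just before the first point of a maximizing set is deleted, the current minimum is at least $\Delta_i$. This also yields a maximizing set. Reversing the order of deletion gives an order $\prec_i$ on $P$ with
\begin{equation}\label{eq:order}
w_i(\{v\in\F(s):v\prec_i s\})\le\Delta_i\qquad\text{for all }s\in P.
\end{equation}

The algorithm passes to smaller and smaller instances. To \emph{delete} a set of points is to remove it from $P$ and from every ball. To \emph{open} a set $T\subseteq P$ is to delete $\F(T)$, subtract $|T|$ from $k$, and subtract $w(\F(T))$ from $p$. A flower solution of the resulting instance, together with $T$, is a flower solution of $I$. Instances with a negative budget are always discarded.

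We say that an instance and solution $(I',\OPT')$ \emph{refine} $(I,\OPT)$ if $P'\subseteq P$, every ball of $I'$ is contained in a ball of $I$, $A'=A\cap P'$, and $g'\ge g$. In that case flowers only shrink and $U'\subseteq U$, so
\begin{equation}\label{eq:mono}
Z'\subseteq Z\qquad\text{and}\qquad D'\le D.
\end{equation}

\begin{definition}
Let $S$ be an ordered independent set. The \textbf{cluster} $C_s$ of $s\in S$ consists of the points of $\F(s)$ that lie in no flower of an earlier point of $S$. For $T\subseteq S$ let $C_T=\bigcup_{s\in T}C_s$. We call $S$ \textbf{safe} if $S\cap Z=\emptyset$, and we put $\Gain(S)=C_{S\cap A}\cap U$.
\end{definition}

The next lemma says that the flowers of a safe set can be removed without loss, although we do not know which of its points are covered.

\begin{lemma}\label{lem:peel}
Given an ordered independent set $S$, we can compute in time $N^{O(\omega)}$ a list of instances on $P\setminus\F(S)$ such that a flower solution of any of them yields one of $I$. If $S$ is safe, then some instance $I'$ on the list has a solution $\OPT'$ such that $(I',\OPT')$ refines $(I,\OPT)$ and
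\[
g'\ge g+w(\Gain(S)).
\]
If $S\subseteq A$, then the instance obtained by opening $S$ has such a solution.
\end{lemma}

\begin{proof}
For $T\subseteq S$, let $I_T$ be obtained by deleting $\F(S)$ and using the budget $k-|T|$ and the requirement $p-w(C_T)$. Adding $T$ to a flower solution of $I_T$ gives a flower solution of $I$. For each attainable value of $(|T|,w_2(C_T),\dots,w_\omega(C_T))$, we list $I_T$ for one set $T$ that maximizes $w_1(C_T)$. These sets are found by dynamic programming (Appendix~\ref{app:dp}).

Suppose that $S$ is safe, and let $T^*=S\cap A$. The list contains some $I_T$ with $|T|=|T^*|$ and $w(C_T)\ge w(C_{T^*})$. Let $\OPT'$ consist of the balls of $\OPT$ that contain no point of $S$, restricted to $P\setminus\F(S)$. Each point of $T^*$ lies in a ball of $\OPT$, and these balls are distinct because $S$ is independent. Hence $|\OPT'|\le k-|T|$. The omitted balls lie inside $\F(S)$, so $A'=A\setminus\F(S)$.

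A point $s\in S\setminus A$ is not in $Z$, so $\F(s)\cap A=\emptyset$. Therefore $A\cap\F(S)=A\cap C_{T^*}$, and
\[
g'=w(A')-p+w(C_T)\ge w(A)-w(A\cap C_{T^*})-p+w(C_{T^*})=g+w(\Gain(S)).
\]
If $S\subseteq A$, the same argument applies with $T=T^*=S$, and $I_S$ is the instance obtained by opening $S$.
\end{proof}

To find safe sets we use the following consequence of the ellipsoid method~\cite[Section~6.4]{GLS}. Suppose that an oracle answers every rational query point with a linear inequality that the point violates, and that these inequalities have encoding length at most $\ell$. Then, in time polynomial in $\ell$ and the dimension, we can make queries whose answers form an infeasible system.

\begin{lemma}\label{lem:list}
Let $\Pi$ be an explicitly given polytope whose variables include $u_v\in[0,1]$ for $v\in P$. Suppose that a polynomial-time rule assigns to every rational $\xi\in\Pi$ a set $S(\xi)\subseteq P$ with $\sum_{s\in S(\xi)}u_s<1$. Then we can compute in polynomial time a list of points of $\Pi$ with the following property. If the indicator vector of $Y\subseteq P$ is the $u$-part of a point of $\Pi$, then $S(\xi)\cap Y=\emptyset$ for some $\xi$ on the list.
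\end{lemma}

\begin{proof}
Answer a query $\xi\notin\Pi$ with a violated constraint of $\Pi$. Add a query $\xi\in\Pi$ to the list, and answer it with the inequality $\sum_{s\in S(\xi)}u_s\ge1$. (If $S(\xi)=\emptyset$ we can stop.) The answers end up forming an infeasible system. The point of $\Pi$ that corresponds to $Y$ therefore violates one of the inequalities of the second kind, which means that $|S(\xi)\cap Y|<1$.
\end{proof}

The algorithm works in rounds, each of which applies the three phases below to the current instance $I$.

\subsection{Phase I}

The purpose of this phase is to reach an instance in which every ball outside the solution has weight comparable to $D_i$ in some color $i$. Given a feasible point $(x,u)$ of $\mathrm{LP1}(I,k)$, we construct two sets $R$ and $Q$.

\begin{procedure}
Let $R=Q=\emptyset$. For $i=1,\dots,\omega$, set $\sigma=0$ and repeat the following as long as $\F(R)\ne P$:
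\begin{itemize}
\item In the set system obtained by deleting $\F(R)$, find a set $X$ that attains $\Delta_i$. Pick $s\in X$ with the smallest $u_s$, and add $u_s$ to $\sigma$.
\item If $\sigma<1/\omega$, add $s$ to $R$. Otherwise add $s$ to $Q$ and go on to the next color.
\end{itemize}
\end{procedure}

The set $R$ is independent, $\sum_{s\in R}u_s<1$, and $|Q|\le\omega$. The indicator of $U$ is the $u$-part of a feasible point of $\mathrm{LP1}(I,k)$. By Lemma~\ref{lem:list}, we can therefore guess, among polynomially many candidates, a point $(x,u)$ for which $R\subseteq A$.

Let $I_1$ be obtained by opening $R$, and let $\OPT_1$ be its solution from Lemma~\ref{lem:peel}. \emph{For the rest of the round, $g,\Delta,\theta$, and $D$ denote the parameters of $(I_1,\OPT_1)$.}

\begin{lemma}\label{lem:room}
With flowers taken in $I$, we have $\sum_{v\in\F(R\cup Q)}u_v\,w(v)\ge\Delta/\omega$.
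\end{lemma}

\begin{proof}
If $I_1$ has no points, then $\Delta=0$. Otherwise fix a color $i$, and consider the pairs $(X,s)$ chosen for it, including the last one. Their values $u_s$ sum to at least $1/\omega$. The sets $\F(s)\cap X$ are pairwise disjoint and lie in $\F(R\cup Q)$. Each has $w_i$-weight at least the degeneracy at the time it was chosen, which is at least the final value $\Delta_i$. All of its points $v$ have $u_v\ge u_s$. Summing over the pairs proves the claim.
\end{proof}

\begin{definition}
Let $t_i=(g_i+D_i/\omega)/(7\omega)$. A ball $B$ of $I_1$ is \textbf{$i$-heavy} if $w_i(B)>t_i$. It is \textbf{heavy} if it is $i$-heavy for some $i$, and \textbf{light} otherwise.
\end{definition}

If the solution has many light balls, we can finish immediately. The reason is that $(x,u)$ has weight to spare, $\OPT_1$ has balls to spare, and their average has both.

\begin{lemma}\label{lem:light}
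If $\OPT_1$ contains at least $7\omega$ light balls, then there is a set $Q'\subseteq P$ of at most $2\omega$ points such that Lemma~\ref{lem:pseudo} applies to the instance obtained from $I$ by opening $R\cup Q'$.
\end{lemma}

\begin{proof}
Let $Q'$ consist of $Q$ and, for each color $i$, a point of $I_1$ that attains $\theta_i$ (if $I_1$ has any points). Let $X=\F(R\cup Q')$, with flowers taken in $I$. The new instance has the requirement $p'=p-w(X)$ and a budget of at least $k-|R|-2\omega$. It thus suffices to cover weight $p'$ fractionally in $P\setminus X$ with at most $k-|R|-3\omega$ balls. We average two fractional covers.

The first is $(x,u)$ restricted to $P\setminus X$, with $x_B$ set to zero for the balls that meet $R$, since these lie inside $X$. As $R$ is independent, it uses at most $k-\sum_{s\in R}(1-u_s)<k-|R|+1$ balls. By Lemma~\ref{lem:room}, it covers weight at least
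\[
p-\sum_{v\in X}(1-u_v)\,w(v)=p'+\sum_{v\in X}u_v\,w(v)\ge p'+\Delta/\omega.
\]

The second is $\OPT_1$ with $7\omega$ light balls removed, so it uses at most $k-|R|-7\omega$ balls. Let $A_1$ and $U_1$ be the covered and uncovered points of $(I_1,\OPT_1)$. Since $w(A_1)=p-w(\F(R))+g$, we have
\[
w(A_1\setminus X)=p'+g+w(X\cap U_1)\ge p'+g+\theta.
\]
Removing the light balls loses at most $7\omega t=g+D/\omega$. So the second cover has weight at least $p'+\theta-D/\omega$.

The average uses at most $k-|R|-(7\omega-1)/2\le k-|R|-3\omega$ balls. It covers weight at least $p'$, because $\Delta/\omega+\theta\ge D/\omega$.
\end{proof}

The algorithm tries all sets $Q'$ of at most $2\omega$ points. If this fails, then $\OPT_1$ has fewer than $7\omega$ light balls, and we continue as follows.

\begin{procedure}
Guess the heavy balls of $I_1$ and the light balls of $\OPT_1$. Discard all other balls, together with the points that no longer lie in any ball. Call the resulting instance $I_2$.
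\end{procedure}

For each color, the $i$-heavy balls form a final segment of the balls sorted by $w_i$. Hence there are only $N^{O(\omega)}$ guesses. For the correct one, $\OPT_1$ is a solution of $I_2$ with the same surplus $g$, and $(I_2,\OPT_1)$ refines $(I_1,\OPT_1)$. Moreover, \emph{every ball of $I_2$ that is not in $\OPT_1$ is heavy.}

\subsection{Phase II}

In this phase and the next, $P,\F,A,U,Z$, and the orders $\prec_i$ refer to $(I_2,\OPT_1)$. The vectors $g,D,t$ keep their values from Phase~I. By~\eqref{eq:order} and~\eqref{eq:mono}, for every ball $B$, point $s$, and color $i$,
\begin{equation}\label{eq:bounds}
w_i(B)\le D_i,\qquad w_i(\F(s)\cap U)\le D_i,\qquad w_i(\{v\in\F(s):v\prec_i s\})\le D_i.
\end{equation}
Put $L=14\omega^2$ and $c=1/(560\omega^3)$.

\begin{definition}
Let $m_i=\min\{D_i,w_i(Z)\}$. Color $i$ is \textbf{finished} if $g_i\ge L\,m_i$, and \textbf{unfinished} otherwise.
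\end{definition}

We now show how to increase the surplus of an unfinished color. The algorithm builds the following list of independent sets. Number the points $1,\dots,|P|$, and fix a prime $q$ with $224\omega^2N\le q\le448\omega^2N$.

\begin{procedure}
Put all singletons on the list. Then, for every color $i$, every power of two $\hat D$ with $1\le\hat D\le2w_i(P)$, and all $a,b\in\{0,\dots,q-1\}$:
\begin{itemize}
\item Let $Y=\{s\in P:\ (as+b)\bmod q<\lfloor q\,w_i(s)/(4\hat D)\rfloor\}$.
\item Let $S$ consist of the points $s\in Y$ for which no $v\in Y\cap\F(s)$ has $v\prec_i s$.
\item Order $S$ by $\prec_i$, and put all of its intervals on the list.
\end{itemize}
\end{procedure}

Every set $S$ constructed here is independent, and the list has size polynomial in $N$ and $\omega$.

\begin{lemma}\label{lem:gain}
If some color is unfinished, then there are an unfinished color $j$ and a safe set $S'$ on the list with $w_j(\Gain(S'))\ge c\,m_j$.
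\end{lemma}

\begin{proof}
Let $J$ be the set of colors $i$ for which $I_2$ has an $i$-heavy ball. For $i\in J$, \eqref{eq:bounds} gives $t_i<D_i$. Hence
\begin{equation}\label{eq:J}
D_i>0\quad\text{and}\quad g_i<7\omega D_i\qquad\text{for all }i\in J.
\end{equation}
We also use that $t_i\ge D_i/(7\omega^2)$ and $g_i\le7\omega t_i$ for every color.

Suppose first that some $j$-heavy ball $B$ meets $A$ and has $w_j(B\cap U)>t_j/2$. Take $S'=\{s\}$ for a point $s\in B\cap A$. This set is safe and its gain contains $B\cap U$, so
\[
w_j(\Gain(S'))>t_j/2\ge D_j/(14\omega^2)\ge c\,m_j.
\]
Since $B\cap U\subseteq Z$, we have $g_j\le7\omega t_j<14\omega\,w_j(Z)$. Together with~\eqref{eq:J}, this gives $g_j<14\omega\,m_j\le L\,m_j$. So $j$ is unfinished, and we are done.

From now on, suppose that there is no such ball. Every $v\in Z$ lies in a ball $B_v$ that meets $A$. This ball is not in $\OPT_1$, because $v\notin A$, so it is $i(v)$-heavy for some $i(v)\in J$. By our assumption,
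\begin{equation}\label{eq:covered}
w_{i(v)}(B_v\cap A)>t_{i(v)}/2\ge D_{i(v)}/(14\omega^2).
\end{equation}

\emph{Choosing the colors.} Let $\nu$ be the maximum of $1$ and the ratios $w_i(Z)/D_i$ for $i\in J$. If $\nu>1$, let $j\in J$ attain the maximum. Then $m_j=D_j$, so $j$ is unfinished by~\eqref{eq:J}. If $\nu=1$, let $j$ be any unfinished color. In both cases $m_j>0$ and $w_j(Z)\ge\nu m_j$. Next choose $i\in J$ such that $Z_i=\{v\in Z:i(v)=i\}$ has
\[
w_j(Z_i)\ge\nu m_j/\omega.
\]

\emph{Sampling.} Consider the sets $Y$ and $S$ built for this color $i$, for the power of two $\hat D$ with $D_i\le\hat D<2D_i$, and for uniformly random $a$ and $b$. (This $\hat D$ is among those tried whenever $D_i\le w_i(P)$. In the remaining case, choose instead the power of two with $w_i(P)\le\hat D<2w_i(P)$, and replace $D_i$ by $w_i(P)$ in the rest of the proof. The bounds~\eqref{eq:bounds} and~\eqref{eq:covered} and the inequality $w_i(Z)\le\nu D_i$, which are all that we use, remain true.) The events $s\in Y$ are pairwise independent, with probabilities $\pi_s=\lfloor q\,w_i(s)/(4\hat D)\rfloor/q$. For every $X\subseteq P$,
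\begin{equation}\label{eq:pi}
\frac{w_i(X)}{8D_i}-\frac1{224\omega^2}\ \le\ \sum_{s\in X}\pi_s\ \le\ \frac{w_i(X)}{4D_i}.
\end{equation}

Say that $v\in Z_i$ is \emph{won} if $\F(v)\cap S$ is nonempty and contained in $A$. For $s\in B_v\cap A$, let $E_s$ be the event that $s\in Y$ and that $Y$ avoids both of the sets
\[
\{v'\in\F(s):v'\prec_i s\}\qquad\text{and}\qquad\F(v)\cap U.
\]
Neither set contains $s$. By~\eqref{eq:bounds} and~\eqref{eq:pi}, the probabilities of the points in each set sum to at most $1/4$. Pairwise independence and a union bound give $\Pr[E_s]\ge\pi_s/2$.

If $E_s$ occurs, then $s\in S$ and $v$ is won. The events $E_s$ for $s\in B_v\cap A$ are disjoint, because $S$ contains at most one point of the ball $B_v$. By~\eqref{eq:covered} and~\eqref{eq:pi},
\[
\Pr[v\text{ is won}]\ge\frac12\sum_{s\in B_v\cap A}\pi_s\ge\frac12\Bigl(\frac1{112\omega^2}-\frac1{224\omega^2}\Bigr)=\frac1{448\omega^2}.
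\]
Let $G$ be the total $w_j$-weight of the won points. Then
\[
\mathbb{E}[G]\ge\frac{\nu m_j}{448\omega^3}\qquad\text{and}\qquad
\mathbb{E}\bigl[\,|S\cap Z|+1\,\bigr]\le\frac{w_i(Z)}{4D_i}+1\le\frac{5\nu}4.
\]
Consequently, some choice of $a$ and $b$ has $G\ge c\,m_j\,(|S\cap Z|+1)$.

\emph{Passing to an interval.} Fix this choice. The points of $S\cap Z$ split the rest of $S$ into at most $|S\cap Z|+1$ intervals, all of them safe. Let $v$ be a won point. One of these intervals, say $S'$, meets $\F(v)$. Since $\F(v)\cap S'\subseteq A$, the cluster of $S'$ that contains $v$ belongs to a point of $A$, and so $v\in\Gain(S')$. The $w_j$-weights of the gains of the intervals thus sum to at least $G$, and one of them is at least $c\,m_j$.
\end{proof}

The algorithm guesses a set on the list and applies Lemma~\ref{lem:peel} to it. It then starts a new round on each of the resulting instances.

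\subsection{Phase III}

It remains to deal with the case in which every color is finished. The algorithm cannot recognize this case, so it attempts this phase on $I_2$ in every round.

\begin{lemma}\label{lem:finish}
If every color is finished, then a flower solution of $I_2$ can be found in time $N^{O(\omega)}$.
\end{lemma}

\begin{proof}
For each $i$, guess the largest $\gamma_i\in\{0,1,2,4,8,\dots\}$ with $\gamma_i\le g_i$, so that $g_i\le2\gamma_i$. The surplus never exceeds the total weight of the original instance, so there are $O(N)$ choices per color.

Let $H$ be the set of colors $i$ for which some ball has $w_i(B)>\gamma_i/\omega$. For $i\in H$, \eqref{eq:bounds} gives $g_i\le2\gamma_i<2\omega D_i\le LD_i$. Since color $i$ is finished, it follows that $g_i\ge L\,w_i(Z)$, and hence $w_i(Z)\le\gamma_i/\omega^2$. The indicator vector of $Z$ therefore lies in the polytope
\[
\Pi=\Bigl\{u\in[0,1]^P:\ \sum_{v\in P}u_v\,w_i(v)\le\gamma_i/\omega^2\ \text{ for all }i\in H\Bigr\}.
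\]
Given $u\in\Pi$, we build an ordered independent set $S$.

\begin{procedure}
Let $S=\emptyset$. While some ball $B$ and color $i$ satisfy $w_i(B\setminus\F(S))>\gamma_i/\omega$, append to $S$ a point $s\in B\setminus\F(S)$ with the smallest $u_s$.
\end{procedure}

Let $X_s$ be the set $B\setminus\F(S)$ from which $s$ was chosen, and let $S_i$ be the set of points chosen for color $i$. Only colors in $H$ are used. The sets $X_s$ are pairwise disjoint, so
\[
\sum_{s\in S_i}u_s\,w_i(X_s)\le\sum_{v\in P}u_v\,w_i(v)\le\gamma_i/\omega^2.
\]
As $w_i(X_s)>\gamma_i/\omega$ for all $s\in S_i$, this forces $\sum_{s\in S_i}u_s<1/\omega$, also when $\gamma_i=0$. Hence $\sum_{s\in S}u_s<1$. By Lemma~\ref{lem:list}, we can guess $u$ such that $S$ is safe.

Now apply Lemma~\ref{lem:peel} to $S$. One of the resulting instances has a solution $\OPT'$ with surplus at least $\gamma$, and all of its balls have weight at most $\gamma/\omega$. If $|\OPT'|\ge\omega$, then $\OPT'$ still meets the requirements after any $\omega$ of its balls are removed, so Lemma~\ref{lem:pseudo} applies. Otherwise we find a solution by trying all families of fewer than $\omega$ balls. Choosing one point from each of its nonempty balls gives a flower solution.
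\end{proof}

We can now put the phases together.

\begin{proof}[Proof of Theorem~\ref{thm:flower}]
The algorithm explores all guesses for $\omega L/c+1=O(\omega^6)$ rounds, and it returns the first flower solution that it finds. A flower solution of any instance that it creates yields one of the original instance. A round takes time $N^{O(\omega)}$ and creates $N^{O(\omega)}$ instances for the next round, so the total time is $N^{O(\omega^7)}$.

Follow the branch in which every guess is correct. If a round on this branch finds no flower solution, then by Lemma~\ref{lem:finish} some color is unfinished. By Lemmas~\ref{lem:gain} and~\ref{lem:peel}, the round then increases the surplus of an unfinished color $j$ by at least $c\,m_j$. We charge the round to $j$.

Every step on this branch is a refinement. So the surplus never decreases and, by~\eqref{eq:mono}, the numbers $m_j$ never increase from one round to the next. Suppose that $\ell$ rounds are charged to $j$, and consider the values of $g_j$ and $m_j$ in the last of them. Each of the earlier $\ell-1$ rounds added at least $c\,m_j$ to the surplus, and $j$ is still unfinished. Thus
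\[
(\ell-1)\,c\,m_j\le g_j<L\,m_j.
\]
Since $L/c$ is an integer, this gives $\ell\le L/c$. At most $\omega L/c$ rounds are charged in total, so a flower solution is found within $\omega L/c+1$ rounds.
\end{proof}

\section{The Lottery Model}\label{sec:lottery}

We derive Theorem~\ref{thm:lottery} by the duality argument of Anegg et al.~\cite{AAKZ}. It calls for one additional color with weights encoded in binary, which Theorem~\ref{thm:flower} allows.

\begin{proof}[Proof of Theorem~\ref{thm:lottery}]
Guess the optimal radius $\rho$, and let $I$ be the instance formed by the balls of radius $\rho$. Consider the following system in the variables $\alpha\in\mathbb{R}^P$ and $\mu\in\mathbb{R}$:
\[
\alpha\ge0,\qquad\sum_{v\in P}\phi_v\alpha_v\ge\mu+1,\qquad\sum_{v\in\F(S)}\alpha_v\le\mu\quad\text{for every flower solution $S$ of $I$.}
\]
We claim that, for any rational $(\alpha,\mu)$, a violated constraint can be found in polynomial time. Assume that the first two constraints hold. A solution drawn from the optimal distribution covers $\alpha$-weight at least $\sum_v\phi_v\alpha_v$ in expectation, so some solution of $I$ covers at least this much. Add $\alpha$ as a new first color with the requirement $\sum_v\phi_v\alpha_v$, after scaling both to integers. Theorem~\ref{thm:flower} then returns a flower solution $S$ of $I$ with $\sum_{v\in\F(S)}\alpha_v\ge\sum_v\phi_v\alpha_v>\mu$. This proves the claim. (If the call fails, the radius was guessed wrongly and we abandon it.)

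The ellipsoid method now produces a family $\mathcal{S}$ of polynomially many flower solutions such that the system is infeasible even when the last constraint is imposed only for $S\in\mathcal{S}$. This family is nonempty, since the first two constraints alone are feasible.

Some convex combination of the indicator vectors of the sets $\F(S)$, $S\in\mathcal{S}$, dominates $\phi$. Otherwise a separating hyperplane would give $\alpha\ge0$ with $\sum_v\phi_v\alpha_v>\max_{S\in\mathcal{S}}\sum_{v\in\F(S)}\alpha_v$, and after scaling this would solve the restricted system. We find such a combination by linear programming. It is the required distribution, with radius $2\rho$.
\end{proof}

\section{Unbounded Number of Colors}\label{sec:colors}

Anegg et al.~\cite{AAKZ} showed that no finite guarantee is possible in polynomial time when $\omega$ is part of the input, unless $\mathrm{P}=\mathrm{NP}$. For completeness, we add a routine reduction showing that the exponent in Theorem~\ref{thm:main} cannot be made independent of $\omega$. It starts from the W[1]-hard multicolored clique problem~\cite{FHRV}.

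\begin{theorem}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, colorful $k$-center has no constant-factor approximation algorithm with running time $f(\omega)\,n^{O(1)}$, for any computable function $f$.
\end{theorem}

\begin{proof}
Take a graph on the vertices $1,\dots,r$, partitioned into parts $V_1,\dots,V_h$. We ask for a clique with one vertex in each part. Introduce a \emph{selector} color with requirement $1$ for each part and for each pair of parts. For each ordered pair $(a,b)$ of distinct parts, introduce two colors $(a,b)^+$ and $(a,b)^-$, each with requirement $r$. Thus $\omega=O(h^2)$.

We create a group of points for each vertex and for each edge between different parts. The group of $v\in V_a$ has one point of the selector color of $a$. For every $b\ne a$, it also has $v$ points of color $(a,b)^+$ and $r-v$ points of color $(a,b)^-$. The group of an edge between $v\in V_a$ and $v'\in V_b$ has one point of the selector color of $\{a,b\}$. It also has $r-v$ points of color $(a,b)^+$, $v$ points of color $(a,b)^-$, $r-v'$ points of color $(b,a)^+$, and $v'$ points of color $(b,a)^-$. Distances are $1$ within a group and $M>1$ between groups, and $k=h+\binom h2$.

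A clique gives a solution of radius $1$. Conversely, in a solution of radius less than $M$, the selector colors force the choice of exactly one vertex for each part and one edge for each pair of parts. The requirements of $(a,b)^+$ and $(a,b)^-$ then force the chosen vertex of $V_a$ to be an endpoint of the edge chosen for $\{a,b\}$. So the chosen vertices form a clique. Taking $M$ larger than the approximation factor completes the proof.
\end{proof}

\appendix

\section{Dynamic Programming for Clusters}\label{app:dp}

We describe the computation used in Lemma~\ref{lem:peel}. Let $S=(s_1,\dots,s_r)$, and for $T\subseteq S$ call $(|T|,w_2(C_T),\dots,w_\omega(C_T))$ the \emph{type} of $T$. The clusters are disjoint, so both the type and $w_1(C_T)$ are additive. Let $\tau_\ell$ be the type of $\{s_\ell\}$, and let $M[\ell,\tau]$ be the largest value of $w_1(C_T)$ over all $T\subseteq\{s_1,\dots,s_\ell\}$ of type $\tau$, or $-\infty$ if there is no such set. Then $M[0,0]=0$, $M[0,\tau]=-\infty$ for $\tau\ne0$, and
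\[
M[\ell,\tau]=\max\bigl\{M[\ell-1,\tau],\ M[\ell-1,\tau-\tau_\ell]+w_1(C_{s_\ell})\bigr\}.
\]
Every coordinate of a type lies between $0$ and $N^2$. The table therefore has $N^{O(\omega)}$ entries, each of $O(N)$ bits. Storing the choice made at each entry gives the maximizing sets.

\section{The Clustering Algorithm}\label{app:cluster}

We prove Lemma~\ref{lem:pseudo}, following~\cite{BIPV,JSS}. Let $(x,u)$ be feasible for $\mathrm{LP1}(I,k-\omega)$. Start with $S=\emptyset$, and while $\F(S)\ne P$, append to $S$ a point of $P\setminus\F(S)$ with the smallest $u$-value. Then $S$ is independent, its clusters partition $P$, and $u_s\le u_v$ for all $v\in C_s$. The numbers $y_s=1-u_s$ satisfy
\[
\sum_{s\in S}y_s\le\sum_{s\in S}\sum_{B\ni s}x_B\le k-\omega
\qquad\text{and}\qquad
\sum_{s\in S}y_s\,w(C_s)\ge\sum_{v\in P}(1-u_v)\,w(v)\ge p.
\]
Hence the linear program
\[
\mathrm{LP2}:\qquad\min\Bigl\{\sum_{s\in S}y_s\ :\ \sum_{s\in S}y_s\,w(C_s)\ge p,\ y\in[0,1]^S\Bigr\}
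\]
has value at most $k-\omega$. Compute an optimal extreme point. At most $k-\omega$ of its coordinates equal $1$. At most $\omega$ are strictly between $0$ and $1$, since LP2 has only $\omega$ constraints besides the bounds on the variables. Its support thus has at most $k$ points, and their clusters have total weight at least $p$. So the support is a flower solution. \qed

\end{document}
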